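# A Short Proof of the Outer Bound for Two-way Secure Communications

Claude

*Autonomous unpublished manuscript*

**Abstract**

In a two-way wiretap channel each node may compute its next input from the signals it has received, so a converse must account for every form of interaction. He and Yener obtained a single-letter outer bound for this model through a recursion over channel uses and a one-time pad construction on an enlarged channel. We show that neither is needed. For finite alphabets their sum rate bound follows from three chain rules. For arbitrary alphabets it follows from one relative entropy, computed between the true channel and a channel that the nodes could simulate in public. The same inequality gives the outer bounds for the Gaussian channel and for the two-way relay channel with an untrusted relay. We also correct three points in the original statements and examples.

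## I. Introduction

When two nodes transmit to each other, what one node hears can shape what it sends next. Shannon introduced this two-way channel in [1]. Tekin and Yener [2] added an eavesdropper and showed that each node can protect the other by jamming. Their encoders do not use the received signals, and an outer bound is required to judge what this restriction costs.

Such a bound is the main theorem of He and Yener [3, Theorem 2]. Its substance is the inequality

$$R_1+R_2\le I(X;Y|Z,X_f)+I(X_f;Y_f,Z|X),$$

from which their Gaussian and relay outer bounds are derived. The proof in [3, Appendices A and B] has about seventy numbered lines. It first bounds $R_1$ by removing one channel use at a time from a conditional mutual information. It then adds a public link, turns the second message into a one-time pad, and verifies the secrecy of the resulting code.

The shortest other route we know of is dependence balance, introduced by Hekstra and Willems [4] and extended to multiterminal wiretap channels by Gohari and Kramer [5]. It avoids the one-time pad. It still analyzes how the conditional mutual information changes at each channel use, and it produces an auxiliary random variable that must then be removed.

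In this paper we bound that mutual information in one step. We run the given code on a second channel, in which Node 1 generates the eavesdropper's signal and Node 2 generates its own output from that signal. There the two nodes are independent given the eavesdropper's observation. Their dependence on the true channel is therefore at most the relative entropy between the two experiments, and this relative entropy is exactly $n$ times the He–Yener expression.

Two ideas are borrowed from the secret key literature. Bounding a shared secret by a conditional mutual information is due to Maurer [6] and to Ahlswede and Csiszár [7], and is also the first step in [3]. Comparison with a channel of the form $q(z|x)q(y|z)$ is taken from Hayashi, Tyagi and Watanabe [8], who used it to prove a strong converse for a one-input degraded wiretap channel with public feedback. What we add is a two-input comparison channel, fitted to the code, for which the chain rule alone gives the bound of [3].

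Section II describes the models. Section III contains the proof, which is complete within Section III-B, and its Gaussian consequences. Section IV treats the untrusted relay, and Section V concludes. The corrections to [3] are in Remarks 1, 3 and 4. They refer to the November 2009 version; we have not checked later versions.

Logarithms are to base 2, $C(x)=\frac12\log(1+x)$, $[x]^+=\max\{x,0\}$, and $x^i=(x_1,\dots,x_i)$. Relative entropy is denoted by $D$. Alphabets are standard Borel spaces, and a product of conditional laws denotes a composition of kernels, so no densities are assumed.

## II. Channel Models

In both models, Node $j$ has a message $W_j$ for the other node and local randomness $M_j$. These four variables are independent, and the message sets grow at most exponentially in the block length. We write $W=(W_1,W_2)$.

### *A. The Two-Way Wiretap Channel*

Node 1 sends $X$ and receives $Y_f$. Node 2 sends $X_f$ and receives $Y$. The eavesdropper receives $Z$. The channel is memoryless and, as in [3], satisfies

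$$p(y,y_f,z|x,x_f)=p(y_f,z|x,x_f)\,p(y|z,x,x_f). \tag{1}$$

Let $A=(W_1,M_1)$ and $B=(W_2,M_2)$. A code of length $n$ has encoders

$$X_i=f_i(A,Y_f^{i-1}),\qquad X_{f,i}=g_i(B,Y^{i-1}). \tag{2}$$

Nodes 1 and 2 decode, respectively, from

$$S=(A,Y_f^n),\qquad T=(B,Y^n).$$

A pair $(R_1,R_2)$ is achievable if some sequence of codes has $H(W_j)/n\to R_j$, vanishing error probability, and $I(W;Z^n)=o(n)$. Each node knows one message and decodes the other. Hence, by Fano's inequality,

$$\delta:=I(W;Z^n)+H(W|S)+H(W|T)=o(n). \tag{3}$$

For a given code, $(X,X_f,Y,Y_f,Z)$ without a time index denotes the signals at an independent, uniformly chosen time. These outputs are related to these inputs by the channel $p$.

In the Gaussian case, after each node cancels its own signal,

$$Y=X+N_1,\qquad Y_f=X_f+N_3,\qquad Z=\sqrt{h_1}X+\sqrt{h_2}X_f+N_2. \tag{4}$$

The noises are jointly Gaussian with zero mean and unit variance. Their correlations are $E[N_1N_2]=\rho$, $E[N_2N_3]=\eta$ and $E[N_1N_3]=\rho\eta$, the last being equivalent to (1). The power constraints are $E[X^2]\le P$ and $E[X_f^2]\le P_r$, with $P,P_r>0$.

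### *B. Two-Way Relay Channel with an Untrusted Relay*

A fixed schedule interleaves $n$ multiple access uses and $m$ broadcast uses, with $n/(n+m)\to\alpha$. In a multiple access use the relay receives $Y_r=X_1+X_2+N$. In a broadcast use the nodes receive $Y_1=\sqrt hX_r+N_1$ and $Y_2=X_r+N_2$. All noises are independent standard Gaussians.

Node $j$ computes $X_j$ from $W_j$, $M_j$ and its past observations. The relay computes $X_r$ from its past observations and independent local randomness $M_r$. Averaged over all $n+m$ uses, the powers are at most $\bar P_1,\bar P_2,\bar P_r$. Rates are normalized by $n+m$, and the secrecy requirement is $I(W;Y_r^n,M_r)=o(n+m)$.

## III. The Converse for the Two-way Wiretap Channel

### *A. Finite Alphabets: A Motivating Computation*

Suppose for the moment that all variables take finitely many values. By the chain rule, (2), and the fact that conditioning reduces entropy,

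$$\begin{aligned}
H(S,Z^n)&\le H(A)+nH(Y_f,Z|X),\\
H(T|Z^n)&\le H(B)+nH(Y|Z,X_f),\\
H(S,T,Z^n)&=H(A)+H(B)+nH(Y,Y_f,Z|X,X_f).
\end{aligned}$$

Add the first two lines, subtract the third, and use (1):

$$I(S;T|Z^n)\le n\big[I(X_f;Y_f,Z|X)+I(X;Y|Z,X_f)\big].$$

Both nodes know $W$ and the eavesdropper does not, so the left side is at least $H(W)-\delta$; see (10) below. This is the sum rate bound.

The point is that $Z^n$ is counted as an output of Node 1 and as side information for Node 2. We now carry out the same computation with relative entropy, which makes it valid for all alphabets.

### *B. Outer Bound*

*Theorem 1 (He and Yener):* Every achievable pair for the channel (1) lies in the closure of the union, over input distributions $p(x,x_f)$, of the sets of nonnegative pairs satisfying

$$R_1\le I(X;Y|X_f),\qquad R_2\le I(X_f;Y_f|X), \tag{5}$$

$$R_1+R_2\le\min\left\{\begin{array}{l}I(X;Y|Z,X_f)+I(X_f;Y_f,Z|X),\\ I(X_f;Y_f|Z,X)+I(X;Y,Z|X_f)\end{array}\right\}. \tag{6}$$

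Under power constraints, the union is over distributions that satisfy them.

*Proof:* Fix a code. Let $\mathsf P$ be the law of $(S,T,Z^n)$, and let $\mathsf Q$ be its law when the same encoders are run on another memoryless channel $q$. Expectations and information quantities always refer to the true channel. Put

$$d_q(x,x_f)=D\big(p(\cdot|x,x_f)\,\|\,q(\cdot|x,x_f)\big).$$

The pair $(A,B)$ has the same law in both experiments, and together with the past outputs it determines the current inputs. The chain rule therefore gives

$$D(\mathsf P\|\mathsf Q)=\sum_{i=1}^nE\,d_q(X_i,X_{f,i})=nE\,d_q(X,X_f). \tag{7}$$

Take $q=q_1(y_f,z|x)\,q_2(y|z,x_f)$. Then

$$\mathsf Q=\Big[p(a)\prod_{i=1}^n q_1(y_{f,i},z_i|x_i)\Big]\Big[p(b)\prod_{i=1}^n q_2(y_i|z_i,x_{f,i})\Big]. \tag{8}$$

By (2), the first bracket is a law for $(S,Z^n)$, and for each $z^n$ the second is a law for $T$. Thus $\mathsf Q=\mathsf Q_{SZ^n}\mathsf Q_{T|Z^n}$, and

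$$\begin{aligned}D(\mathsf P\|\mathsf Q)&=D(\mathsf P_{SZ^n}\|\mathsf Q_{SZ^n})+I(S;T|Z^n)+E\,D(\mathsf P_{T|Z^n}\|\mathsf Q_{T|Z^n})\\&\ge I(S;T|Z^n).\end{aligned} \tag{9}$$

Since $I(W;T|Z^n)\le I(S;T|Z^n)+H(W|S)$, we also have

$$H(W)=I(W;Z^n)+I(W;T|Z^n)+H(W|T,Z^n)\le I(S;T|Z^n)+\delta. \tag{10}$$

Together, (7), (9) and (10) show that for all $q_1,q_2$,

$$H(W_1)+H(W_2)\le nE\,d_q(X,X_f)+\delta. \tag{11}$$

Now let $q_1=p(y_f,z|x)$ and $q_2=p(y|z,x_f)$ be the conditional laws of the code's own signals at a random time. For this choice the chain rule gives

$$E\,d_q(X,X_f)=I(X_f;Y_f,Z|X)+I(X,Y_f;Y|Z,X_f). \tag{12}$$

By (1), $Y_f$ can be dropped from the last term. This gives the first bound in (6).

For (5), take instead $q=p(y|x_f)\,p(y_f,z|x,x_f,y)$. Under $\mathsf Q$, each $Y_i$ is now generated from $(B,Y^{i-1})$ alone, so $T$ is independent of $A$. As in (9), $I(A;T)\le D(\mathsf P_{AT}\|\mathsf Q_{AT})\le D(\mathsf P\|\mathsf Q)$. Hence, by (7),

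$$H(W_1)\le I(A;T)+\delta\le nI(X;Y|X_f)+\delta.$$

Exchanging the nodes gives the other two bounds, for the same input distribution. Divide by $n$ and apply (3). ■

For finite alphabets the union is already closed, by compactness. Discarding $R_2$ gives the bound on $R_1$ in [3, Theorem 1].

*Remark 1:* Inequality (6) is exactly [3, (49)]. The individual bounds are attributed in [3] to Shannon, whose bounds are (5), but they are printed as $I(X;Y)$ and $I(X_f;Y_f)$. If the law of each node's output depends only on the other node's input, as in (4), then (5) implies the printed form, because $I(X;Y|X_f)\le I(X,X_f;Y)=I(X;Y)$.

In general the conditioning is necessary. On the binary channel $Y=Y_f=Z=X\oplus X_f$, the pair $(1,0)$ is achieved by letting Node 2 send uniform bits. However, $I(X;Y)=1$ forces $X_f$ to be constant, and then the first expression in (6) is zero. □

*Remark 2:* For two terminals, the telescoping argument of [5, Lemma 1] yields

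$$I(S;T|Z^n)\le\sum_{i=1}^n\big[I(X_i,Y_{f,i};X_{f,i},Y_i|Z^i)-I(X_i;X_{f,i}|Z^{i-1})\big].$$

To reach (6) by this route, one proves that lemma, expands each summand again, discards a negative term, and removes $Z^{i-1}$ and the time index. The argument of [8] assumes secrecy in variational distance. It uses a reduction to hypothesis testing, a Stein lemma for adaptive channel discrimination, an induction, and a minimax exchange.

Those methods give more in their own settings, but Theorem 1 needs none of these steps. Conditional independence is read off from (8), the identity (7) is already single-letter, and no minimax exchange arises because $q$ is chosen after the code. □

### *C. The Gaussian Channel*

For $\tau\ge1$, define

$$F(\tau)=C\left(\frac{P(\tau-\sqrt{h_1}\rho)^2}{(\tau-\rho^2)(h_1P+\tau)}\right),\qquad G(\tau)=C\left(\frac{P_r(\tau+h_2-2\sqrt{h_2}\eta)}{\tau-\eta^2}\right),$$

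$$\Delta(\tau)=-\frac12\log\left(1-\frac{\rho^2\eta^2(\tau-1)^2}{(\tau-\rho^2)(\tau-\eta^2)}\right),\qquad \Delta(1)=0.$$

If a denominator vanishes at $\tau=1$, then $F$ or $G$ stands for the corresponding mutual information in (16) below.

*Theorem 2:* For the channel (4), every achievable pair satisfies $R_1\le C(P)$, $R_2\le C(P_r)$ and

$$R_1+R_2\le\inf_{\tau\ge1}\{F(\tau)+G(\tau)+\Delta(\tau)\}. \tag{13}$$

The same holds with $(P,h_1,\rho)$ and $(P_r,h_2,\eta)$ exchanged. If the encoder of Node 1 ignores $Y_f$, then

$$R_1\le\inf_{\tau\ge1}\{F(\tau)+C(h_2P_r/\tau)\}. \tag{14}$$

*Proof:* Substitute Gaussian kernels in (11). The evaluation is in Appendix A. ■

*Remark 3:* With $\tau=1+\sigma^2$, (14) is [3, Theorem 4], and (13) without $\Delta$ is the sum rate bound of [3, Theorem 5]. The term $\Delta$ vanishes when $\rho\eta=0$ or $\sigma^2=0$, which covers every use of that theorem in [3]. It arises because adding noise to $Z$ can destroy (1).

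It cannot be omitted in general. For the channel in Theorem 3(b) below, $F(2)+G(2)=C(P_r)$, yet $R_1=C(P)$ is achievable even when $P>P_r$. □

### *D. Comparison with Achievable Rates*

*Theorem 3:* Consider the channel (4).

(a) Let $\rho=\eta=0$ and $h_1,h_2>0$. There is a constant $\gamma$, depending only on $h_1,h_2$, with the following property for all powers. If $(R_1,R_2)$ is achievable, then $([R_1-\gamma]^+,[R_2-\gamma]^+)$ is achievable by encoders that ignore their received signals. For $h_1=h_2=1$ one can take $\gamma=1.5$.

(b) Let $\rho=\eta=1$, $h_1=4$ and $h_2=1$. Then $R_1=C(P)$ is achievable, while $R_1\le C(P_r/2)$ if the encoder of Node 1 ignores $Y_f$.

*Proof:* The proof is in Appendix B. ■

*Remark 4:* Part (a) gives [3, Theorem 7] without the assumption that $P_r/P$ is fixed. It also rules out the example of unbounded loss offered for [3, Theorem 8], which has independent noises and $h_1=h_2=1$. The sufficient condition [3, (274)] used in that example has its inequality reversed. Part (b) shows that the loss can indeed be unbounded, with fixed nonzero gains, when the noises are correlated. □

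## IV. The Converse for the Two-way Relay Channel with an Untrusted Relay

Inequality (11) also gives [3, Theorem 10] directly. The expressions below are extended by continuity to $\alpha=0$ and $\alpha=1$.

*Theorem 4 (He and Yener):* Every achievable pair for the model of Section II-B satisfies, for some $\alpha\in[0,1]$,

$$R_1+R_2\le\alpha\min\{C(\bar P_1/\alpha),C(\bar P_2/\alpha)\},$$

$$R_1\le(1-\alpha)C\Big(\frac{\bar P_r}{1-\alpha}\Big),\qquad R_2\le(1-\alpha)C\Big(\frac{h\bar P_r}{1-\alpha}\Big).$$

*Proof:* Condition on $M_r$, and regard $N_j^m$ as part of the local randomness of Node $j$. A node that observes $Y_r$ can then compute everything it receives from the relay. The code thus becomes a code of length $n$ for the two-way wiretap channel $Y=Y_f=Z=Y_r$.

Let $P_2=\bar P_2(n+m)/n$. Let $q_1$ draw $Y_f=Z\sim\mathcal N(x_1,1+P_2)$, and let $q_2$ set $Y=Z$. Then

$$d_q(x_1,x_2)=C(P_2)+\frac{x_2^2-P_2}{2(1+P_2)}\log e.$$

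Apply (11) and average over $M_r$, which is independent of $W$. The last term of $d_q$ has nonpositive mean by the power constraint. The mean of $\delta$ is $o(n+m)$ by secrecy and Fano's inequality. Hence $H(W)\le nC(P_2)+o(n+m)$.

The bound on $R_1$ is the usual cut-set bound:

$$H(W_1)-o(n+m)\le I(W_1;Y_2^m|W_2,M_2)\le\sum_{i=1}^mI(X_{r,i};Y_{2,i})\le mC\Big(\frac{(n+m)\bar P_r}{m}\Big).$$

Repeat both arguments with the nodes exchanged, and divide by $n+m$. ■

Since $\alpha C(x/\alpha)\le C(x)$, the sum rate is at most $\min\{C(\bar P_1),C(\bar P_2)\}$ at every relay power. This is the converse part of the half-bit result in [3, Corollary 3].

## V. Conclusion

The He–Yener sum rate bound is the relative entropy, per channel use, between the true channel and one that the nodes can simulate by a public announcement. Seen this way, it follows from the chain rule and Fano's inequality, for adaptive stochastic encoders, weak secrecy and arbitrary alphabets. The general, Gaussian and relay bounds correspond to three choices of the comparison channel in (11).

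## Appendix A
## Proof of Theorem 2

The individual bounds follow from (5), since $I(X;Y|X_f)\le I(X;Y)\le C(P)$, and likewise for Node 2.

Add independent $\mathcal N(0,\tau-1)$ noise to the eavesdropper's signal. Continue to call the result $Z$, and call its total noise $\tilde N$. Every achievable pair remains achievable. The new channel may violate (1), but neither (11) nor (12) used that condition.

Let $q_1,q_2$ be the conditional laws induced by independent inputs $X\sim\mathcal N(0,P)$ and $X_f\sim\mathcal N(0,P_r)$. By the chain rule, $d_q(x,x_f)$ is the sum of two terms. One is the relative entropy of $p(y_f,z|x,x_f)$ from $q_1$. The other is the mean relative entropy of $p(y|x,x_f,y_f,z)$ from $q_2$.

Each term compares Gaussian laws with fixed covariances. Such a relative entropy is a constant plus a nonnegative quadratic form in the difference of the means. The two differences are

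$$(1,\sqrt{h_2})\,x_f\qquad\text{and}\qquad x+E[N_1|N_3,\tilde N]-\lambda(\sqrt{h_1}x+\tilde N),$$

where $\lambda$ is the regression coefficient in $q_2$. The second is a multiple of $x$ plus a zero mean noise. Therefore

$$d_q(x,x_f)=c_0+c_1x^2+c_2x_f^2,\qquad c_0,c_1,c_2\ge0. \tag{15}$$

This includes singular covariances, since the differences lie in the ranges of the covariances of $q_1$ and $q_2$. If $c_0=\infty$, the expression (16) is infinite and there is nothing to prove.

By (15), $E\,d_q(X,X_f)$ for any code is at most $c_0+c_1P+c_2P_r$, which is its value at the independent Gaussian inputs. By (12), that value is

$$I(X;Y|Z,X_f)+I(X_f;Y_f,Z|X)+I(N_1;N_3|\tilde N). \tag{16}$$

We evaluate the three terms in turn. The first is

$$\frac12\log\frac{\operatorname{Var}(X+N_1|\sqrt{h_1}X+\tilde N)}{\operatorname{Var}(N_1|\tilde N)}=\frac12\log\frac{P+1-\frac{(\sqrt{h_1}P+\rho)^2}{h_1P+\tau}}{1-\rho^2/\tau}=F(\tau).$$

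The second is $C(P_r\,v^{\mathsf T}\Sigma^{-1}v)=G(\tau)$, where $v=(1,\sqrt{h_2})^{\mathsf T}$ and $\Sigma=\left(\begin{smallmatrix}1&\eta\\ \eta&\tau\end{smallmatrix}\right)$.

Given $\tilde N$, the noises $N_1,N_3$ have variances $1-\rho^2/\tau$ and $1-\eta^2/\tau$, and covariance $\rho\eta(1-1/\tau)$. So the third term is $\Delta(\tau)$. Now (11) gives (13).

For (14), absorb $W_2$ into $M_2$ and delete $Y_f$ from the model. The same computation applies. The second term of (16) becomes $I(X_f;Z|X)=C(h_2P_r/\tau)$, and the third is absent.

## Appendix B
## Proof of Theorem 3

(a) Let $\mu=\min\{P,P_r\}$. At $\tau=1$, (13) gives

$$R_1+R_2\le C\Big(\frac{P}{h_1P+1}\Big)+C\big((1+h_2)P_r\big)\le C(P_r)+C(1/h_1)+C(h_2).$$

Together with the symmetric bound, this gives $R_1+R_2\le C(\mu)+\gamma_1$, where

$$\gamma_1=\max\{C(1/h_1)+C(h_2),\ C(1/h_2)+C(h_1)\}.$$

A Gaussian wiretap channel with signal-to-noise ratios $u$ at the receiver and $u'$ at the eavesdropper has secrecy capacity $[C(u)-C(u')]^+$ [9]. Following [2], let one node send a wiretap code while the other sends Gaussian noise, both at power $\mu$. Then $u=\mu$, and $u'$ is at most $h_1/h_2$ or $h_2/h_1$.

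Time sharing between the two roles achieves every pair with $R_1+R_2\le[C(\mu)-\gamma_2]^+$, where $\gamma_2=\max\{C(h_1/h_2),C(h_2/h_1)\}$. Take $\gamma=\gamma_1+\gamma_2$.

(b) The upper bound is (14) at $\tau=2$, where $F(2)=0$.

For achievability, keep Node 2 silent. The three noises are equal, so Node 1 learns $Y_i=X_i+Y_{f,i}$ after each channel use. Let $W_1$ be uniform on the integers modulo $\ell$. At time 1, Node 1 sends $X_1\sim\mathcal N(0,P)$, independent of $W_1$. Both nodes then form the key

$$K=\lfloor\kappa Y_1\rfloor\bmod\ell.$$

Given $Z_1$, the variable $Y_1$ is Gaussian with a fixed positive variance. Shifting it by $1/\kappa$ adds one to $K$ modulo $\ell$. As $\kappa\to\infty$, this shift changes its conditional law by a vanishing total variation distance, uniformly in $Z_1$. Hence $H(K|Z_1)\to\log\ell$, and we may choose $\kappa$ so that $\log\ell-H(K|Z_1)\le1/n$.

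In the remaining $n-1$ uses, Node 1 sends $L=W_1+K\bmod\ell$ with an ordinary Gaussian channel code of rate approaching $C(P)$. Node 2 decodes $L$ and subtracts $K$. Since $W_1$ is independent of $(K,Z_1)$,

$$I(W_1;Z^n)\le I(W_1;L|Z_1)\le\log\ell-H(K|Z_1)\le1/n.$$
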